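\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Bb}{\mathbf B}
\newcommand{\nf}{\mathbf n}
\newcommand{\Nb}{\mathbf N}
\newcommand{\jb}{\mathbf j}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[3D magnetic Robin Laplacian by completing squares]
{Magnetic confinement for the 3D Robin Laplacian by completing squares}
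\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the eigenvalue asymptotics of Helffer,
Kachmar and Raymond for the magnetic Laplacian in a smooth 3D domain with a large
Robin parameter. The proof rests on one identity, which writes the quadratic form
near the boundary as two squares plus the effective potential. It also gives a
power remainder in the two-term asymptotics and, in the critical regime, the value
of the constant term.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Magnetic Robin Laplacian}
Let $\Omega\subset\R^3$ be a bounded domain whose boundary $\Gamma$ is smooth.
We write $\nf$ for the outer unit normal, $\kappa_1,\kappa_2$ for the principal
curvatures (positive for a ball), and $\kappa=\frac12(\kappa_1+\kappa_2)$.
Given $\gamma>0$ and a real vector field $\ab\in C^2(\overline\Omega)$, put
$\nabla_\ab=\nabla+i\ab$ and
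\[
\cQ(u)=\int_\Omega|\nabla_\ab u|^2\dd x-\gamma\int_\Gamma|u|^2\dd S,
\qquad u\in H^1(\Omega).
\]
This form defines the magnetic Robin Laplacian, whose eigenvalues we denote by
$\lambda_1\leq\lambda_2\leq\cdots$. We let $\gamma\to+\infty$, with a magnetic field
\begin{equation}\label{eq:b}
\bb=\curl\ab=\beta\,\Bb,\qquad \beta=\gamma^\sigma,
\end{equation}
where $\sigma\in(0,2)$ and $\Bb\in C^1(\overline\Omega)$ are fixed.

\subsection{The role of the mean curvature}
For $\ab=0$, the expansion
$\lambda_n=-\gamma^2-2\gamma\max\kappa+\cO(\gamma^{2/3})$ is due to Pankrashkin
and Popoff \cite{PP1}. They showed in \cite[Cor.~1.7]{PP2} that, if the maximum
of $\kappa$ is unique and non-degenerate, then
\begin{equation}\label{eq:PP}
\lambda_1=-\gamma^2-2\gamma\max\kappa+c\,\gamma^{1/2}+\cO(\gamma^{1/4})
\quad\text{with }c>0.
\end{equation}
For magnetic fields in planar domains, see \cite{K,F}.

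\subsection{Magnetic confinement}
Helffer, Kachmar and Raymond \cite{HKR} discovered that in three dimensions the
curvature competes with the normal component of the field, through
\[
\mathcal V=|\bb\cdot\nf|-2\gamma\kappa,\qquad
\mathcal E(\gamma,\bb)=\min_\Gamma\mathcal V.
\]
The three theorems below are their Theorems 1.1, 1.4 and 1.6, with the changes
described in the remarks. We refer throughout to the arXiv version of their paper.

\begin{thm}\label{thm:ev}
Under \eqref{eq:b}, for each fixed $n\geq1$,
\[
\lambda_n=-\gamma^2+\mathcal E(\gamma,\bb)
+\cO\big(\gamma^{2\sigma/3}+\gamma^{2\sigma-2}+\gamma^{1/2}\big).
\]
The remainder is thus $o(\gamma^\sigma)$ if $\frac12<\sigma<2$, and
$\cO(\gamma^{1/2})$ if $0<\sigma\leq\frac12$.
\end{thm}

\begin{rem}
The remainder is stated in \cite{HKR} as $o(\gamma^\sigma)$ for all
$\sigma\in(0,2)$. For $\sigma\leq\frac12$ this is false, and $\cO(\gamma^{1/2})$ is
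optimal. Indeed, take $\Omega$ as in \eqref{eq:PP} and any field with
$\Bb\cdot\nf=0$ at the maximum point of $\kappa$. Then
$\mathcal E=-2\gamma\max\kappa$, and the diamagnetic inequality gives
$\lambda_1+\gamma^2-\mathcal E\geq\frac c2\gamma^{1/2}$ for large $\gamma$.
The expansions listed in \cite[Rem.~1.3]{HKR} for $\sigma<1$, $\sigma=1$ and
$\sigma>1$ are unaffected, and all follow from Theorem~\ref{thm:ev}.
\end{rem}

The deepest result of \cite{HKR} concerns the critical regime $\sigma=1$, where the
eigenvalues can be separated from each other.

\begin{thm}\label{thm:c}
Let $\sigma=1$. Suppose that $V=|\Bb\cdot\nf|-2\kappa$ attains its minimum on
$\Gamma$ only at $x_0$, that $\Bb$ is $C^3$ near $x_0$, that
$\Bb\cdot\nf(x_0)\neq0$, and that $\Hess V(x_0)>0$. Then, for each fixed $n\geq1$,
\[
\lambda_n=-\gamma^2+\gamma V(x_0)+(2n-1)c_0+c_1+\cO(\gamma^{-1/2}),
\]
where, with all quantities evaluated at $x_0$,
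\begin{gather*}
c_0=\frac{\sqrt{\det\Hess V}}{2|\Bb\cdot\nf|},\\
c_1=\frac{\operatorname{tr}\Hess V}{4|\Bb\cdot\nf|}+\frac{|\Bb\times\nf|^2}{4}
-\frac{\operatorname{sgn}(\Bb\cdot\nf)\,\nf\cdot\partial_\nf\Bb
+\kappa_1^2+\kappa_2^2}{2}.
\end{gather*}
\end{thm}

\begin{rem}
The constant $c_1$ is not computed in \cite{HKR}. Smoothness of $\Bb$ near $x_0$ is
implicit there, since the statement involves a Hessian and the proof uses
pseudodifferential calculus. Without it the expansion holds with remainder $o(1)$,
but the rate can fail (Remark~\ref{rem:reg}).
\end{rem}

The same identity handles the ball in a uniform field. The answer involves the
constant of Montgomery's model \cite{M},
\[
\nu_0=\inf\Big\{\int_\R\big(|g'|^2+(\alpha+\tfrac12\xi^2)^2|g|^2\big)\dd\xi\ :\
\alpha\in\R,\ g\in C_c^\infty(\R),\ \|g\|=1\Big\}.
\]

\begin{thm}\label{thm:ball}
If $\Omega$ is the unit ball and $\bb=(0,0,\gamma b)$ with $b>0$ fixed, then
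\[
\lambda_1=-\gamma^2-2\gamma+\nu_0b^{2/3}\gamma^{2/3}+o(\gamma^{2/3}).
\]
\end{thm}

\begin{rem}
The factor $b^{2/3}$ corrects the factor $b^{4/3}$ printed in \cite{HKR}.
\end{rem}

\subsection{The method and its origins}
The only earlier proofs that we know are those of \cite{HKR}. There,
Theorem~\ref{thm:ev} is obtained from a partition of unity at a small scale and the
spectral asymptotics of a weighted one-dimensional operator. Theorem~\ref{thm:c}
requires in addition Agmon estimates, a Born--Oppenheimer reduction to an operator
on $\Gamma$, and the analysis of that operator by Fourier integral operators and a
Birkhoff normal form, as in \cite{RVN}.

We need none of these steps. Our tools are the divergence theorem, the min-max
principle, the Hermite functions and Rellich's theorem. The lower bound in
Theorem~\ref{thm:ev} comes from a pointwise estimate of the integrand in
Lemma~\ref{lem:id}. In the critical regime, the same estimate shows that two first
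order operators almost annihilate the eigenfunctions. We then test the eigenvalue
equation against explicit trial states. Each Taylor remainder is multiplied by a
rapidly decreasing trial state, which is why Agmon estimates are unnecessary.

The ingredients have a history. Converting a boundary term into a volume term by a
vector field is classical; see \cite{AFK} for Robin eigenvalues of balls and shells.
The magnetic half of Lemma~\ref{lem:id} is the commutator, or Bochner--Kodaira,
identity \cite{AHS,M}, weighted by a regularized sign of the field in the spirit of
\cite{HMo}. Subtracting the field by this identity is also the first step in the
lower bounds for two-dimensional magnetic wells in \cite{HM,HK}. The change of
variables and the oscillator in Lemma~\ref{lem:model} are those of Helffer and
Kordyukov \cite{HK}; this oscillator is the model Toeplitz operator of \cite{D,Ko}.
Combining compactness with corrected test functions is familiar from Tartar's
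method in homogenization. What we add is the simultaneous use of the two identities
along the normal field, and the resulting direct argument in three dimensions.

\subsection{Structure of the paper}
Section~\ref{sec:2} contains the identity and the proof of Theorem~\ref{thm:ev}.
Theorem~\ref{thm:c} is proved in Section~\ref{sec:3}, and Theorem~\ref{thm:ball} in
Appendix~\ref{sec:ball}.

Throughout, $\gamma$ is large. Constants may depend on $\Omega$, $\Bb$, $\sigma$ and
the indices of the eigenvalues and trial states, but not on $\gamma$. We fix
$\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi=1$ on $[-\frac12,\frac12]$.

\section{Proof of Theorem~\ref{thm:ev}}\label{sec:2}

\subsection{An identity for the quadratic form}
Let $t(x)=\operatorname{dist}(x,\Gamma)$, and let $p(x)\in\Gamma$ be the point
nearest to $x$, which is unique for almost every $x$. Choose $t_0>0$ such that $t$ is
smooth on $\{t\leq t_0\}\subset\overline\Omega$, and set
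\[
\Nb=-\chi(t/t_0)\nabla t.
\]
This field is smooth, $\curl\Nb=0$ and $|\Nb|\leq1$. For $t\leq t_0/2$ we have
$\Nb=\nf\circ p$ and $\dv\Nb=\sum_k\kappa_k/(1-t\kappa_k)$, the curvatures being
taken at $p(x)$. In particular $\dv\Nb=2\kappa$ on $\Gamma$.

For $\theta\in\R$ and $w\in\mathbb C^3$ put
\[
H_\theta(w)=|w|^2+\theta\,\Nb\cdot\Im(\overline w\times w).
\]
Since $|\Im(\overline w\times w)|=2|\operatorname{Re}w\times\Im w|\leq|w|^2$, we have
$H_\theta(w)\geq(1-|\theta|)|w|^2$.

\begin{lemma}\label{lem:id}
Let $f,\theta$ be real Lipschitz functions on $\overline\Omega$, with $f=\gamma$ on
$\Gamma$. For $u\in H^1(\Omega)$ and $w=\nabla_\ab u-fu\Nb$,
\begin{multline}\label{eq:id}
\cQ(u)=\int_\Omega\Big(H_\theta(w)-(\nabla\theta\times\Nb)\cdot\Im(\overline uw)\Big)\dd x\\
+\int_\Omega\Big(\theta\,\bb\cdot\Nb-f^2|\Nb|^2-\dv(f\Nb)\Big)|u|^2\dd x.
\end{multline}
\end{lemma}

\begin{proof}
By density we may take $u$ smooth. Expanding the square gives
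\[
|\nabla_\ab u|^2-\dv(f|u|^2\Nb)=|w|^2-\big(f^2|\Nb|^2+\dv(f\Nb)\big)|u|^2,
\]
and the integral of the left side is $\cQ(u)$. Next, the current
$\jb=\Im(\overline u\,\nabla_\ab u)=\Im(\overline uw)$ satisfies
$\curl\jb=\Im(\overline{\nabla_\ab u}\times\nabla_\ab u)+|u|^2\bb$.
As $\nabla_\ab u-w$ is a multiple of $\Nb$, this gives
\[
\dv(\jb\times\theta\Nb)=\theta\,\Nb\cdot\Im(\overline w\times w)
+\theta\,\bb\cdot\Nb\,|u|^2-(\nabla\theta\times\Nb)\cdot\jb.
\]
Here the integral of the left side is zero, because $\jb\times\Nb$ is tangent to
$\Gamma$. Add the two equalities and integrate.
\end{proof}

\subsection{Lower bound}
Let $L=\|\nabla(\Bb\cdot\Nb)\|_\infty+\|\nabla\dv\Nb\|_\infty$ and
$K=(L+1)(1+\beta/\gamma)$.

\begin{proposition}\label{prop:lb}
There is a constant $C$ such that, for $\delta>0$, $u\in H^1(\Omega)$ and
$w=\nabla_\ab u-(\gamma-Kt)u\Nb$,
\begin{multline*}
\cQ(u)+\gamma^2\|u\|^2\geq\int_{\{\Bb\cdot\Nb>\delta\}}H_1(w)\dd x\\
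+\int_\Omega\Big(\mathcal V\circ p+\gamma t
-\beta\delta\,\mathbf 1_{\{|\Bb\cdot\Nb|<\delta\}}-C\delta^{-2}-CK\Big)|u|^2\dd x.
\end{multline*}
\end{proposition}

\begin{proof}
Apply \eqref{eq:id} with
\[
f=\gamma-Kt,\qquad\theta=\sin\phi,\qquad
\phi=\tfrac\pi2\max\big(-1,\min(1,\Bb\cdot\Nb/\delta)\big).
\]
The first integrand equals $H_1(w)$ where $\Bb\cdot\Nb>\delta$. Since
$1-|\theta|\geq\frac12\cos^2\phi$, it is almost everywhere at least
\[
\tfrac12\cos^2\phi\,|w|^2-|\cos\phi|\,|\nabla\phi|\,|u|\,|w|
\geq-\tfrac12|\nabla\phi|^2|u|^2\geq-C\delta^{-2}|u|^2.
\]
As $\sigma<2$, we have $K=o(\gamma)$, so $0\leq f\leq\gamma$. The terms of the second
integrand therefore satisfy
\begin{gather*}
\gamma^2-f^2|\Nb|^2\geq\gamma(\gamma-f)=(L+1)(\beta+\gamma)t,\qquad
\dv(f\Nb)\leq\gamma\dv\Nb+CK,\\
\theta\,\Bb\cdot\Nb\geq|\Bb\cdot\Nb|-\delta\,\mathbf 1_{\{|\Bb\cdot\Nb|<\delta\}}.
\end{gather*}
Finally, $\beta|\Bb\cdot\Nb|-\gamma\dv\Nb\geq\mathcal V\circ p-L(\beta+\gamma)t$, by
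the mean value theorem on the segment from $p(x)$ to $x$.
\end{proof}

We take $\delta=\beta^{-1/3}$ and note that $K\leq C\beta^{1/2}$. This gives the lower
bound in Theorem~\ref{thm:ev}:
\[
\lambda_n\geq\lambda_1\geq-\gamma^2+\mathcal E(\gamma,\bb)-C\beta^{2/3}.
\]

\subsection{Local boundary coordinates}\label{sec:coord}
Let $x_*\in\Gamma$. Complex conjugation changes $\ab$ into $-\ab$ and preserves the
eigenvalues, so we may assume that $b_*:=\Bb\cdot\nf(x_*)\geq0$. Take positively
oriented Cartesian axes at $x_*$, the third one along $\nf(x_*)$. Near $x_*$,
parametrize $\Gamma$ as a graph $y\mapsto\Phi(y)$ over its tangent plane. Then
$x=\Phi(y)-t\,\nf(\Phi(y))$ defines coordinates on
\[
U=\{|y_1|,|y_2|<r_0,\ 0\leq t<r_0\}.
\]
The number $r_0\leq t_0/2$ and the estimates of this subsection are uniform in $x_*$.
In $U$ we have $\Nb=-\partial_t$. The metric
$\mathrm dt^2+\sum g_{k\ell}\,\mathrm dy_k\mathrm dy_\ell$ and the volume element
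$J\dd y\dd t$ satisfy
\[
g_{k\ell}=\delta_{k\ell}+\cO(|y|^2+t),\qquad J=1+\cO(|y|^2+t).
\]

Write $\partial_3=\partial_t$, and let
$\mathcal B_{k\ell}=\Bb\cdot(\partial_kx\times\partial_\ell x)$ be the coefficients of
the closed $2$-form defined by $\Bb$. A primitive of this form is
$A=A_1\mathrm dy_1+A_2\mathrm dy_2$, where
\begin{equation}\label{eq:gauge}
A_1=\int_0^t\mathcal B_{31}(y,t')\dd t',\qquad
A_2=\int_0^{y_1}\mathcal B_{12}(y_1',y_2,0)\dd y_1'+\int_0^t\mathcal B_{32}(y,t')\dd t'.
\end{equation}
In $U$ we always work in the gauge $\ab=\beta A$. Note that
$(A_1,A_2)=(0,b_*y_1)+\cO(|y|^2+t)$.

The Gram--Schmidt process turns $\partial_1,\partial_2$ into fields
$\mathbf e_1,\mathbf e_2$ such that $(\mathbf e_1,\mathbf e_2,\Nb)$ is a positive
orthonormal frame. In this frame $H_1(w)=|w_1-iw_2|^2+|w_3|^2$. Hence, in $U$,
\begin{equation}\label{eq:H1}
H_1(\nabla_\ab u-fu\Nb)=|(\partial_t+f)u|^2+|Du|^2,
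\end{equation}
where $D=(\mathbf e_1-i\mathbf e_2)\cdot\nabla_\ab$ has the form
\begin{equation}\label{eq:D}
D=\partial_1-i\partial_2+\beta(A_2+iA_1)
+\sum_{k=1}^2\cO(|y|^2+t)\,(\partial_k+i\beta A_k).
\end{equation}
For $u$ supported in $U$, Lemma~\ref{lem:id} with $f=\gamma$ and $\theta=1$ becomes the
exact formula
\begin{equation}\label{eq:squares}
\begin{gathered}
\cQ(u)+\gamma^2\|u\|^2=\int_U\Big(|(\partial_t+\gamma)u|^2+|Du|^2+W|u|^2\Big)\dd x,\\
W=\beta\,\Bb\cdot\Nb-\gamma\dv\Nb.
\end{gathered}
\end{equation}

\subsection{Upper bound for the $n$-th eigenvalue}
Let $x_*$ minimize $\mathcal V$. Then
$2\gamma(\kappa(x)-\kappa(x_*))\leq C\beta|x-x_*|$ on $\Gamma$, so
$\gamma|\nabla\kappa(x_*)|\leq C\beta$. By Taylor's formula,
\[
W\leq\mathcal E+C\big(\beta|y|+\gamma|y|^2+(\beta+\gamma)t\big)\quad\text{in }U.
\]
Put $r=\min(\beta^{-1/3},\gamma^{-1/4})$ and, for $1\leq k\leq n$,
\[
u_k=\chi(y_1/r)\,\chi(y_2/r-2k)\,\chi(t/r)\,G,\qquad
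G=e^{-\gamma t-\beta b_*y_1^2/2}.
\]
These functions are supported in the disjoint boxes
$U_k=\{|y_1|,\,|y_2-2kr|,\,t<r\}$. Both $\partial_t+\gamma$ and
$\partial_1-i\partial_2+\beta b_*y_1$ annihilate $G$. Thus, by \eqref{eq:D},
\[
|(\partial_t+\gamma)u_k|+|Du_k|\leq C(r^{-1}+\beta r^2+\beta t)\,G\quad\text{in }U_k.
\]
Since $\gamma r\geq1$ and $G$ is non-increasing in $|y_1|$, we also have
$\int_{U_k}(1+\gamma t)^2G^2\dd x\leq C\|u_k\|^2$. Now \eqref{eq:squares} and the
min-max principle give
\begin{align*}
\lambda_n+\gamma^2-\mathcal E
&\leq C\big(r^{-2}+\beta^2r^4+\beta^2\gamma^{-2}+\beta r+\gamma r^2+\beta\gamma^{-1}+1\big)\\
&\leq C\big(\beta^{2/3}+\beta^2\gamma^{-2}+\gamma^{1/2}\big).
\end{align*}
Theorem~\ref{thm:ev} is proved.\qed

\section{The critical regime: proof of Theorem~\ref{thm:c}}\label{sec:3}

\subsection{Rescaling}
Now $\beta=\gamma$. We set
\[
\eps=\gamma^{-1/2},\qquad\mu_n=\lambda_n+\gamma^2-\gamma V(x_0).
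\]
We use the coordinates of Section~\ref{sec:coord} at $x_*=x_0$, with $r_0$ so small
that $\Bb$ is $C^3$ and $\Bb\cdot\Nb\geq b_*/2>0$ on $\overline U$. We choose the
tangential axes so that $\Hess V(x_0)=\operatorname{diag}(2h_1,2h_2)$, and put
$q(y)=h_1y_1^2+h_2y_2^2$. By Taylor's formula and \eqref{eq:gauge},
\begin{align}
W/\gamma&=V(x_0)+q(y)+\omega t+\cO(|y|^3+|y|t+t^2),\label{eq:TW}\\
A_2+iA_1&=b_*y_1+R_2(y)+\zeta t+\cO(|y|^3+|y|t+t^2).\label{eq:TA}
\end{align}
Here $R_2$ is a quadratic form and, at $x_0$,
\[
\omega=-\nf\cdot\partial_\nf\Bb-\kappa_1^2-\kappa_2^2,\qquad
\zeta=\mathcal B_{32}+i\mathcal B_{31},\qquad|\zeta|=|\Bb\times\nf|.
\]
So Theorem~\ref{thm:c} states that $\mu_n=E_n+\cO(\eps)$, where
\[
E_n=e_n+\frac\omega2+\frac{|\zeta|^2}4,\qquad
e_n=(2n-1)\frac{\sqrt{h_1h_2}}{b_*}+\frac{h_1+h_2}{2b_*}.
\]

To a function $u$ supported in $U$ we associate
$v(z,\tau)=\eps^2u(\eps z,\eps^2\tau)$, extended by zero to
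$\R^3_+=\R^2\times(0,\infty)$. We write $\langle\cdot,\cdot\rangle$ for the scalar
product of $L^2(\R^3_+)$, and $\langle\cdot,\cdot\rangle_J$ for the one with weight
$J(\eps z,\eps^2\tau)$, which corresponds to that of $L^2(\Omega)$.
By \eqref{eq:squares}, the form $\cQ+(\gamma^2-\gamma V(x_0))\|\cdot\|^2$ becomes,
after polarization,
\begin{equation}\label{eq:form}
\mathfrak q(v,\psi)=\eps^{-4}\langle Tv,T\psi\rangle_J
+\eps^{-2}\langle D_\eps v,D_\eps\psi\rangle_J+\langle v,W_\eps\psi\rangle_J.
\end{equation}
Here $T=\partial_\tau+1$, while $D_\eps$ and $W_\eps$ are $\eps D$ and
$W-\gamma V(x_0)$ in the new variables. Put
\[
D_0=\partial_{z_1}-i\partial_{z_2}+b_*z_1,\qquad s=\tau-\tfrac12,\qquad
R(z)=R_2(z)+\tfrac12\zeta.
\]
Then \eqref{eq:D}, \eqref{eq:TW} and \eqref{eq:TA} give
\begin{equation}\label{eq:exp}
\begin{gathered}
D_\eps=D_0+\eps(R+\zeta s)+\eps^2(m_0+m_1\partial_{z_1}+m_2\partial_{z_2}),\\
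W_\eps=q(z)+\omega\tau+\eps m_3,\qquad J=1+\eps^2m_4,
\end{gathered}
\end{equation}
where the functions $m_0,\dots,m_4$ are bounded on the rescaled box by
$C(1+|z|+\tau)^3$, uniformly in $\eps$.

\subsection{The limit problem}
Formula \eqref{eq:form} leads us to the space
\[
\mathcal K=\{v\in L^2(\R^3_+):Tv=0,\ D_0v=0\}.
\]
A star will denote the formal adjoint. We shall use the identities
\begin{equation}\label{eq:T*}
2s\,e^{-\tau}=T^*(\tau e^{-\tau}),\qquad
2(s^2-\tfrac14)\,e^{-\tau}=T^*(\tau^2e^{-\tau}).
\end{equation}
The functions to which $T^*$ is applied vanish at $\tau=0$, so integrating them by
parts produces no boundary term.

\begin{lemma}\label{lem:model}
Let $P=q(z)+\omega\tau+|\zeta|^2s^2$. The space $\mathcal K$ has an orthonormal basis
$\Psi_j=\sqrt2\,e^{-\tau}\varphi_j(z)$, $j\geq1$, with $\varphi_j\in\mathscr S(\R^2)$,
such that
\begin{equation}\label{eq:model}
\langle v,(P-E_j)\Psi_j\rangle=\langle D_0v,X_j\rangle+\langle Tv,Y_j\rangle
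\qquad\text{for all }v\in H^1(\R^3_+),
\end{equation}
for some Schwartz functions $X_j,Y_j$ on $\overline{\R^3_+}$. In particular
$\langle\Psi_k,P\Psi_j\rangle=E_j\delta_{jk}$.
\end{lemma}

\begin{proof}
The equation $Tv=0$ means that $v=\sqrt2\,e^{-\tau}\varphi(z)$. Take the Fourier
transform in $z_2$, with dual variable $\eta$, and replace $z_1$ by
$\xi=z_1+\eta/b_*$. This unitary map preserves $\mathscr S(\R^2)$ and turns $D_0$ and
$q$ into
\[
D_0=\partial_\xi+b_*\xi,\qquad
q=h_1(\xi-\eta/b_*)^2-h_2(\partial_\eta+\partial_\xi/b_*)^2.
\]
The kernel of $D_0$ in $L^2(\R^2)$ consists of the products $g(\xi)F(\eta)$, with
$g=(b_*/\pi)^{1/4}e^{-b_*\xi^2/2}$ and $F\in L^2(\R)$. We have $D_0^*g=2b_*\xi g$ and
$D_0^*(\xi g)=(2b_*\xi^2-1)g$. Hence, modulo $D_0^*\mathscr S$,
\[
\xi g\equiv g'\equiv0,\qquad\xi^2g\equiv\frac g{2b_*},\qquad g''\equiv-\frac{b_*}2g,
\]
and so, for $F\in\mathscr S(\R)$,
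\[
q(gF)\equiv g\,\Big(-h_2\partial_\eta^2+\frac{h_1}{b_*^2}\eta^2+\frac{h_1+h_2}{2b_*}\Big)F.
\]
This oscillator has an orthonormal basis of scaled Hermite functions $F_j$, with
eigenvalues $e_j$. Let $\varphi_j$ correspond to $gF_j$. Then $(q-e_j)\Psi_j=D_0^*X_j$
for a Schwartz function $X_j$. Since
\[
P-E_j=(q-e_j)+\omega s+|\zeta|^2(s^2-\tfrac14),
\]
\eqref{eq:model} follows from \eqref{eq:T*}, with
$Y_j=\frac12(\omega\tau+|\zeta|^2\tau^2)\Psi_j$.
\end{proof}

\subsection{Upper bound}
Choose a polynomial $Z(z)$ with $(\partial_{z_1}-i\partial_{z_2})Z=R$. To find one,
write $R$ in the variables $z_1\pm iz_2$ and integrate $R/2$ in $z_1+iz_2$. Let
$\Theta(y,t)=\chi(y_1/r_0)\chi(y_2/r_0)\chi(t/r_0)$. Our trial states are
\[
\psi_j=\Theta(2\eps z,2\eps^2\tau)\,(1-\eps Z)\Psi_j.
\]
We have $T(Z\Psi_j)=0$ and $D_0(Z\Psi_j)=R\Psi_j$, so the factor $1-\eps Z$ cancels the
term $\eps R$ in \eqref{eq:exp}. As $\Psi_j$ is a Schwartz function, the cutoff only
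produces errors $\cO(\eps^\infty)$. Therefore, in $L^2(\R^3_+)$,
\begin{equation}\label{eq:trial}
\begin{aligned}
\psi_j&=\Psi_j+\cO(\eps),&\qquad W_\eps\psi_j&=(q+\omega\tau)\Psi_j+\cO(\eps),\\
\eps^{-2}T\psi_j&=\cO(\eps),&\qquad\eps^{-1}D_\eps\psi_j&=\zeta s\Psi_j+\cO(\eps),
\end{aligned}
\end{equation}
and the same holds with the left sides multiplied by $J$. It follows that
\[
\langle\psi_k,\psi_j\rangle_J=\delta_{jk}+\cO(\eps),\qquad
\mathfrak q(\psi_k,\psi_j)=\langle\Psi_k,P\Psi_j\rangle+\cO(\eps)=E_j\delta_{jk}+\cO(\eps).
\]
By the min-max principle,
\begin{equation}\label{eq:ub}
\mu_n\leq E_n+C\eps.
\end{equation}

\subsection{Lower bound}
Let $u_k$ be orthonormal eigenfunctions for the $\lambda_k$, and let $v_k$ be the
rescaled function associated with $\Theta u_k$.

\begin{lemma}\label{lem:apriori}
For fixed $k,\ell$, we have $\mu_k=\cO(1)$,
$\langle v_k,v_\ell\rangle=\delta_{k\ell}+\cO(\eps^2)$ and
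\begin{equation}\label{eq:apriori}
\eps^{-2}\|Tv_k\|+\eps^{-1}\|D_\eps v_k\|+\|v_k\|_{H^1}+\|(|z|^2+\tau)^{1/2}v_k\|\leq C.
\end{equation}
Moreover, $\langle D_0v_k,X\rangle=\cO(\eps)$ for each fixed Schwartz function $X$.
\end{lemma}

\begin{proof}
Put $\rho(x)=|x-x_0|^2+t(x)$. The minimum of $V$ being unique and non-degenerate, there
is $c>0$ with $V\circ p-V(x_0)+t\geq2c\rho$ in $\Omega$. Fix $\delta\in(0,b_*/2)$ such
that $\delta\leq c\rho$ outside $U$. Then
$\delta\mathbf 1_{\{|\Bb\cdot\Nb|<\delta\}}\leq c\rho$ everywhere. Since $K$ is now a
constant, Proposition~\ref{prop:lb} and \eqref{eq:H1} give
\[
\int_U\Big(|(\partial_t+\gamma-Kt)u_k|^2+|Du_k|^2\Big)\dd x
+c\gamma\int_\Omega\rho|u_k|^2\dd x\leq\mu_k+C.
\]
By \eqref{eq:ub}, both $\mu_k$ and the left side are bounded. Next, Lemma~\ref{lem:id}
with $f=\gamma$ and $\theta=0$ gives
$\|\nabla_\ab u_k-\gamma u_k\Nb\|^2\leq\lambda_k+\gamma^2+C\gamma\leq C\gamma$. Taking
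tangential components and using $|A|^2\leq C\rho$, we get
$\int_U|\nabla_yu_k|^2\dd x\leq C\gamma$. As $Kt$ and $\nabla\Theta$ are bounded, these
estimates rescale to \eqref{eq:apriori}.

We have $\langle v_k,v_\ell\rangle=\int_\Omega\Theta^2J^{-1}u_k\overline{u_\ell}\dd x$
and $|\Theta^2J^{-1}-1|\leq C\rho$ in $\Omega$, which gives the estimate of the scalar
products. The last assertion follows by pairing the expansion \eqref{eq:exp} of
$D_\eps v_k$ with $X$. Indeed, $v_k$ is bounded in $H^1$, and $X$ absorbs the polynomial
growth of the coefficients.
\end{proof}

\begin{lemma}\label{lem:test}
For fixed $j,k$, we have $(\mu_k-E_j)\langle v_k,\Psi_j\rangle=\cO(\eps)$.
\end{lemma}

\begin{proof}
Since $\Theta=1$ near the support of $\Theta(2\,\cdot)$, the eigenvalue equation gives
$\mathfrak q(v_k,\psi_j)=\mu_k\langle v_k,\psi_j\rangle_J$. By \eqref{eq:trial} and
\eqref{eq:apriori}, this reads
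\[
\mu_k\langle v_k,\Psi_j\rangle=\langle\eps^{-1}D_\eps v_k,\zeta s\Psi_j\rangle
+\langle v_k,(q+\omega\tau)\Psi_j\rangle+\cO(\eps).
\]
We insert \eqref{eq:exp} in the first term on the right. The terms containing
$m_0,m_1,m_2$ contribute $\cO(\eps)$, because $v_k$ is bounded in $H^1$. Thus
\[
(\mu_k-E_j)\langle v_k,\Psi_j\rangle=\langle v_k,(P-E_j)\Psi_j\rangle
+\big\langle v_k,\zeta s\,(\eps^{-1}D_0^*+\overline R)\Psi_j\big\rangle+\cO(\eps).
\]
The first term on the right is $\cO(\eps)$, by \eqref{eq:model} and
Lemma~\ref{lem:apriori}. In the second, $D_0^*$ and $\overline R$ act on $z$ only.
By \eqref{eq:T*}, this term equals
\[
\tfrac12\big\langle Tv_k,\zeta\tau\,(\eps^{-1}D_0^*+\overline R)\Psi_j\big\rangle,
\]
which is $\cO(\eps)$ because $\|Tv_k\|=\cO(\eps^2)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:c}]
In view of \eqref{eq:ub}, we must exclude that $(\mu_n-E_n)/\eps\to-\infty$ along a
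sequence $\eps\to0$. Suppose that this happens. By \eqref{eq:apriori} and Rellich's
theorem, we may pass to a subsequence along which $v_1,\dots,v_n$ converge in
$L^2(\R^3_+)$. By Lemma~\ref{lem:apriori}, the limits are orthonormal and belong to
$\mathcal K$.

These $n$ limits cannot all lie in the span of $\Psi_1,\dots,\Psi_{n-1}$. So there are
$k\leq n$ and $j\geq n$ such that $\langle v_k,\Psi_j\rangle$ has a non-zero limit.
Along the subsequence, Lemma~\ref{lem:test} then gives
\[
\mu_n\geq\mu_k\geq E_j-C\eps\geq E_n-C\eps,
\]
a contradiction.
\end{proof}

\begin{rem}\label{rem:reg}
Suppose only that $\Bb\in C^1$ and that $V$ is twice differentiable at $x_0$. Then
\eqref{eq:TA} still holds, and \eqref{eq:TW} holds with remainder $o(|y|^2+t)$. By
dominated convergence, the estimate of $W_\eps\psi_j$ in \eqref{eq:trial} holds with
error $o(1)$, and the same proof gives $\mu_n=E_n+o(1)$.

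The rate $\cO(\eps)$ can fail even for $\Bb\in C^2$. Start from a smooth example and add
to $A$ a small positive multiple of
$\Theta|y|^{5/2}(y_2\,\mathrm dy_1-y_1\,\mathrm dy_2)$. This changes neither $E_1$ nor
\eqref{eq:TA}, but it adds a term $-c|y|^{5/2}$, $c>0$, to \eqref{eq:TW}. The trial state
$\psi_1$ then gives $\mu_1\leq E_1-c'\eps^{1/2}$ with $c'>0$.
\end{rem}

\appendix
\section{The case of the ball}\label{sec:ball}

We prove Theorem~\ref{thm:ball}. Put $\Lambda=\gamma b$ and choose the gauge
$\ab=\frac\Lambda2(-x_2,x_1,0)$. As coordinates we use $r=|x|=1-t$, $z=x_3/r$ and the
longitude $\varphi$, so that $\mathrm dx=r^2\dd r\dd z\dd\varphi$. For $t\leq t_0/2$, the
function $f=\gamma+1-1/r$ satisfies $f^2+\dv(f\Nb)=(\gamma+1)^2$. For $u$ supported in
this shell, Lemma~\ref{lem:id} with $\theta=0$ therefore gives
\begin{equation}\label{eq:ball}
\cQ(u)+(\gamma+1)^2\|u\|^2=\|(\partial_r-f)u\|^2+\mathcal T(u),
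\end{equation}
where
\[
\mathcal T(u)=\int\Big((1-z^2)|\partial_zu|^2
+\frac{\big|\big(-i\partial_\varphi+\frac12\Lambda r^2(1-z^2)\big)u\big|^2}{1-z^2}\Big)
\dd r\dd z\dd\varphi.
\]

\subsection{Upper bound}
Fix $\alpha\in\R$ and a normalized $g\in C_c^\infty(\R)$. With $\xi=\Lambda^{1/3}z$ and
$m=\lfloor\Lambda/2+\alpha\Lambda^{1/3}\rfloor$, take
\[
u=\chi(2t/t_0)\,r^{-1}e^{-(\gamma+1)t}\,e^{-im\varphi}g(\xi).
\]
Only the cutoff contributes to $(\partial_r-f)u$, so this term is exponentially small
compared with $\|u\|$. Moreover,
\[
-m+\tfrac12\Lambda r^2(1-z^2)=-\Lambda^{1/3}(\alpha+\tfrac12\xi^2)+\cO(1+\gamma t),
\qquad\|(1+\gamma t)u\|\leq C\|u\|.
\]
Hence $\Lambda^{-2/3}\mathcal T(u)/\|u\|^2$ tends to
$\int(|g'|^2+(\alpha+\frac12\xi^2)^2|g|^2)\dd\xi$. Taking the infimum over $\alpha$ and
$g$, we get $\lambda_1+(\gamma+1)^2\leq(\nu_0+o(1))\Lambda^{2/3}$.

\subsection{Lower bound}
Let $u$ be a normalized ground state. Here $\mathcal V\circ p=\gamma(b|z|-2)$. The upper
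bound and Proposition~\ref{prop:lb}, with $\delta=\gamma^{-1/3}$, give
$\int_\Omega(|z|+t)|u|^2\dd x=\cO(\gamma^{-1/3})$. Fix $0<\ell<t_0/2$ and let
$\chi_\ell=\chi(z/\ell)\chi(t/\ell)$. Then $\|\chi_\ell u\|\to1$. Testing the eigenvalue
equation against $\chi_\ell^2u$ gives
\[
\cQ(\chi_\ell u)=\lambda_1\|\chi_\ell u\|^2+\|u\nabla\chi_\ell\|^2.
\]
For each $r$, we expand $\chi_\ell u$ in a Fourier series in $\varphi$ and set
$\xi=(\Lambda r^2)^{1/3}z$. By the definition of $\nu_0$, and since $r^{4/3}\geq r^2$,
\[
\mathcal T(\chi_\ell u)\geq(1-\ell^2)\,\nu_0\int(\Lambda r^2)^{2/3}|\chi_\ell u|^2\dd r\dd z\dd\varphi
\geq(1-\ell^2)\,\nu_0\Lambda^{2/3}\|\chi_\ell u\|^2.
\]
With \eqref{eq:ball}, this yields
$\lambda_1+(\gamma+1)^2\geq(1-\ell^2)\nu_0\Lambda^{2/3}-C\ell^{-2}$. We conclude by
letting $\gamma\to\infty$ and then $\ell\to0$.\qed

\end{document}
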